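\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\im{Im}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathcal X}
\newcommand\NS{\mathcal N}
\newcommand\PP{\mathbb P}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Norm growth at the optimal rate]{Norm growth at the optimal rate in the 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek showed that smooth data in a fixed ball of $BMO^{-1}(\T^3)$ can generate global Navier--Stokes solutions of arbitrarily large amplitude $\Theta$. We show that this can be done with data of amplitude $\Theta^{1+o(1)}$ and of norm at most $25$ in the smaller Lei--Lin space $\X^{-1}$. The exponent is optimal by the energy inequality. As a consequence, for every $3<p<\infty$, the largest $L^2$ norm attainable at unit time from data of size $M$ in the critical space $B^{-1+3/p}_{p,q}$ is $M^{p/3+o(1)}$. We also show that in every dimension $d\ge2$, solutions from the same ball of $\X^{-1}$ approximate every smooth solution at positive times.
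\end{abstract}

\maketitle

\section{Introduction}

We study classical solutions of the incompressible Navier--Stokes equations
\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=0,\qquad \div u=0,\qquad u(x,0)=u^0(x)
\end{equation}
on $\T^d=(\mathbb R/2\pi\Z)^d$, mainly with $d=3$. Throughout, velocity fields are smooth, divergence-free and of zero average.

How large can a solution become, given the size of its data in a critical space? The spaces relevant here are
\[
B^{-1+3/p}_{p,q}\subset BMO^{-1}\quad(3<p<\infty),\qquad\qquad \X^{-1}\subset B^{-1}_{\infty,1}\subset BMO^{-1},
\]
where $\|f\|_{\X^r}=\sum_\xi|\xi|^r|\hat f(\xi)|$. Small data in $BMO^{-1}$ give small global solutions by the theorem of Koch and Tataru \cite{KT}. In $\X^{-1}$ there is an explicit threshold, due to Lei and Lin \cite{LL}: if $\|u^0\|_{\X^{-1}}<1$, then the solution is global and this norm never increases.

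For large data, Palasek \cite{P} proved that there is no a~priori estimate in terms of the $BMO^{-1}$ norm. Given a shear flow $\Theta_*\sin(x\cdot\eta_*)e^{-|\eta_*|^2t}$ on $\T^3$ of any amplitude, he constructs a global solution with $\|u^0\|_{B^{-1}_{\infty,1}}\le10^5$ that is as close to it as desired when $t\sim|\eta_*|^{-2}$. His theorem does not bound the energy of the data, and the stability argument in its proof loses a factor exponential in the amplitude. It therefore leaves open whether the growth is a very weak effect, and it gives no polynomial lower bound in terms of the norms $B^{-1+3/p}_{p,q}$ with $p<\infty$.

Our main result is that the growth can be essentially as strong as the energy inequality allows. Put
\[
\mathscr L(\Theta)=\exp\big((\log\Theta)^{2/3}(\log\log\Theta)^2\big)=\Theta^{o(1)}.
\]

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every sufficiently large $\Theta$ there is divergence-free data $u^0\in C^\infty(\T^3)$ with
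\begin{equation}\label{main-data}
\|u^0\|_{\X^{-1}}\le25,\qquad \|u^0\|_{L^\infty}\le\|u^0\|_{\X^0}\le\Theta\,\mathscr L(\Theta)^C,
\end{equation}
whose solution is global and has the form
\[
u(x,t)=\Theta\sin(x_1)e^{-t}e_3+E(x,t).
\]
For all fixed $t_0>0$ and $n,k\in\mathbb N$, we have $\sup_{t\ge t_0}\|E(t)\|_{C^n}=O(\Theta^{-k})$ as $\Theta\to\infty$.
\end{thm}

\begin{remark}
Any solution of this form has $\|u^0\|_{L^2}\ge\|u(1)\|_{L^2}\gtrsim\Theta$, so the power of $\Theta$ in \eqref{main-data} cannot be lowered. In particular, an estimate
\[
\|u(1)\|_{L^2}\le f(\|u^0\|_{\X^{-1}})\,(1+\|u^0\|_{L^\infty})^\alpha
\]
holds for some non-decreasing $f$ and all global solutions if and only if $\alpha\ge1$.
\end{remark}

If we do not track the energy, then the target and the dimension can be arbitrary.

\begin{thm}\label{universal}
Let $d\ge2$ and let $U$ be a classical solution of \eqref{nse} on $\T^d\times[0,T]$. For any $t_0\in(0,T)$, $\epsilon>0$ and $n\in\mathbb N$, there is a classical solution $u$ on $\T^d\times[0,T]$ with
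\[
\|u^0\|_{\X^{-1}}\le25,\qquad \sup_{t_0\le t\le T}\|u(t)-U(t)\|_{C^n}\le\epsilon.
\]
If $d\le3$ and $U$ is global, the same holds with $T=\infty$.
\end{thm}

\begin{remark}
Theorem~\ref{universal} contains the main theorem of \cite{P}, with a smaller space and a smaller constant. The extension to general targets was anticipated in a remark there. By \cite{LL}, the constant $25$ cannot be replaced by any number below $1$.
\end{remark}

Theorem~\ref{main} determines the growth exponent in the whole scale of critical Besov spaces between $L^3$ and $BMO^{-1}$. Define
\[
G_{p,q}(M)=\sup\big\{\|u(1)\|_{L^2}: u\text{ solves \eqref{nse} on }\T^3\times[0,1],\ \|u^0\|_{B^{-1+3/p}_{p,q}}\le M\big\}.
\]
The result of \cite{P} says that $G_{\infty,q}(M)=\infty$ for large $M$.

\begin{cor}\label{besov}
Let $3<p<\infty$ and $1\le q\le\infty$. For all sufficiently large $M$,
\[
M^{p/3}\mathscr L(M)^{-C_p}\le G_{p,q}(M)\le C_pM^{p/3}.
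\]
The lower bound is realized by global solutions. It remains true if $u(1)$ is measured in $B^{-1}_{\infty,\infty}$.
\end{cor}

The upper bound is a quantitative form of the splitting argument of Calder\'on \cite{C}, as adapted to Besov data by Albritton and Barker \cite{AB}. The new point is that its exponent is attained.

\begin{remark}
We do not know whether the factor $\mathscr L$ can be removed from Theorem~\ref{main} or Corollary~\ref{besov}. We also do not prove the optimal energy bound for the general targets of Theorem~\ref{universal}, or in two dimensions.
\end{remark}

\subsection{Norm growth and inverse cascades in the Navier--Stokes equations}

Bourgain and Pavlovi\'c \cite{BP} used high-high-to-low interactions to prove norm inflation in $B^{-1}_{\infty,\infty}$. Coiculescu and Palasek \cite{CP} used such interactions at infinitely many scales to prove non-uniqueness from large data in $BMO^{-1}$. In \cite{P} they are iterated, so that the critical size of the solution is squared at each step. Later developments include instantaneous blow-up \cite{CDP}, non-uniqueness in two dimensions \cite{MNY} and in $B^{-1}_{\infty,q}$ \cite{CLY}, and global solutions from infinite-energy data \cite{CH}. We are not aware of earlier work on the optimal rate of the growth found in \cite{P}.

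Inverse cascades of a passive scalar appear in work of Dai and Yang \cite{DY} and of Cheskidov and Liu \cite{CL}. The latter is closest to one part of our construction. There, shears in alternating directions move a scalar down a lacunary sequence of frequencies, and the drift is prescribed, with each shear switched on and off by a cutoff in time. Our drift must solve the unforced equations, and its Reynolds number must be almost as large as the ratio between consecutive frequencies.

We borrow three further ideas. Proposition~\ref{compress} is a planar version, in the Wiener algebra, of the repeated squaring in \cite{P}. Our basic estimate in $\X^{-1}$ is that of \cite{LL}. The shrinking exponential weight in Lemma~\ref{CK} follows the Cauchy--Kovalevskaya method used, for example, in \cite{CGP}.

\subsection{Idea of the construction}

We take $u=(v,u_3)$ independent of $x_3$. Then $v$ solves the planar equations and $u_3$ is a passive scalar, so global regularity is automatic. The energy that reaches the lowest frequency is carried by $u_3$.

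The main part of $v$ is a sum of $J$ shears. They have frequencies $\lambda,\lambda^2,\dots,\lambda^J$, alternating between the two coordinate axes, and each has critical size $\beta$. The scalar starts as one plane wave of frequency about $\lambda^J$. The $j$th shear moves a fraction $\sim\beta/\lambda$ of its amplitude from frequency $\lambda^j$ to $\lambda^{j-1}$. If $\beta=\lambda^{1-o(1)}$, the total loss is a vanishing power of the initial frequency.

There are two difficulties. First, Gr\"onwall's inequality allows errors to grow exponentially in $\beta$, which a scale separation $\lambda\approx\beta$ cannot absorb. We avoid this by weighting each frequency according to the number of basic frequencies needed to produce it. In such a norm the planar nonlinearity gains a factor $\lambda^{-1}$ (Lemma~\ref{null}), so the shears behave like small data as long as $J\beta\ll\lambda$.

Second, the shears have large critical norm $J\beta$. We create them from bounded data in a short initial layer, by repeated squaring. Squaring is wasteful in energy, but it is applied only to reach the size $J\beta=\Theta^{o(1)}$, and its cost is $\Theta^{o(1)}$.

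\subsection{Notation, function spaces, and basic estimates}

We write $f=\sum_\xi\hat f(\xi)e^{i\xi\cdot x}$ and use Euclidean norms on vectors and matrices. The Leray projection is $\PP$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. We set
\[
\NS(u)=\partial_tu-\Delta u+\PP\div(u\otimes u).
\]
Implicit constants are absolute unless stated otherwise. With the usual Littlewood--Paley projections, $\|f\|_{B^r_{p,q}}$ is the $\ell^q$ norm of $N^r\|P_Nf\|_{L^p}$ over dyadic $N\ge1$.

A \emph{weight} is an even function $m:\Z^d\to[1,\infty)$ with $m(0)=1$ and $m(\eta+\zeta)\le m(\eta)m(\zeta)$. We put
\[
\|f\|_{r,m}=\sum_\xi m(\xi)|\xi|^r|\hat f(\xi)|,
\]
where the zero mode is included when $r=0$. The case $m\equiv1$ is the $\X^r$ norm. We use freely the Leibniz rule and the inequalities
\[
\|fg\|_{0,m}\le\|f\|_{0,m}\|g\|_{0,m},\qquad \|\PP\div F\|_{r-1,m}\le\|F\|_{r,m}.
\]
For $f$ of zero average, H\"older's inequality gives $\|f\|_{\X^0}^2\le\|f\|_{\X^{-1}}\|f\|_{\X^1}$ and
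\begin{equation}\label{interp}
\|f\|_{B^{-1+3/p}_{p,1}}\lesssim\|f\|_{\X^{-1+3/p}}\le\|f\|_{\X^{-1}}^{1-3/p}\|f\|_{\X^0}^{3/p}\qquad(3<p\le\infty).
\end{equation}

In the plane, $\xi^\perp$ is the rotation of $\xi$ by $\pi/2$, $\eta\times\zeta=\eta^\perp\cdot\zeta$, and $\nabla^\perp=(-\partial_2,\partial_1)$. If $v=\nabla^\perp\psi$, then $|\hat\psi(\xi)|=|\hat v(\xi)|/|\xi|$ for $\xi\ne0$, and
\begin{equation}\label{transport}
-\widehat{v\cdot\nabla\theta}(\xi)=\sum_{\eta+\zeta=\xi}(\eta\times\zeta)\hat\psi(\eta)\hat\theta(\zeta).
\end{equation}
Apply this to the vorticity and polarize. For $v'=\nabla^\perp\psi'$, the stream function of $-\PP\div(v\odot v')$ then has Fourier coefficients
\begin{equation}\label{symbol}
\sum_{\eta+\zeta=\xi}\Gamma(\eta,\zeta)\hat\psi(\eta)\widehat{\psi'}(\zeta),\qquad\text{where}\quad \Gamma(\eta,\zeta)=\frac{(\eta\times\zeta)(|\zeta|^2-|\eta|^2)}{2|\eta+\zeta|^2}.
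\end{equation}

Theorem~\ref{main} is proved in \S\ref{sec-main}. Theorem~\ref{universal} and Corollary~\ref{besov} are proved in \S\ref{sec-cor}. Appendix~\ref{app} contains the proof of Lemma~\ref{null}.

\section{Proof of Theorem~\ref{main}}\label{sec-main}

\subsection{Construction of the principal part}

\subsubsection{The initial layer}

We first treat a single step, in any dimension $d\ge2$. Fix $\Xi\in\Z^d\setminus\{0\}$ and write $K=|\Xi|$, $\nu=\Xi/K$ and $y=\Xi\cdot x$. For a field $F$ that is everywhere orthogonal to $\nu$, let
\[
\mathcal TF=(\nu\cdot\nabla)F-\nu\div F.
\]
This field is divergence-free. Since $|\widehat{\mathcal TF}|^2=(\xi\cdot\nu)^2|\hat F|^2+|\xi\cdot\hat F|^2\le|\xi|^2|\hat F|^2$, we have
\begin{equation}\label{Tbound}
\|\mathcal TF\|_{r-1,m}\le\|F\|_{r,m}.
\end{equation}

\begin{lem}\label{layer}
Let $m$ be a weight with $m(\Xi)\le2$. Let $A$ be a smooth field orthogonal to $\nu$ with $\|A\|_{i,m}\le r(\delta K)^i$ for $i=0,1,2$, where $r\ge1$ and $0<\delta\le1$. Define
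\[
W=\mathcal T(A\cos y),\qquad V=-\tfrac14\PP\div(A\otimes A),\qquad z=We^{-K^2t}-Ve^{-2K^2t}.
\]
Then $\|W\|_{\X^{-1}}\le\|A\|_{\X^0}$, and
\[
\|z(t)\|_{i,m}\lesssim r^2K^{1+i}e^{-K^2t}\quad(i=-1,0,1),\qquad \int_0^\infty\|\NS(z)\|_{-1,m}\,dt\lesssim r^4\delta.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{Tbound}. For $i=-1,0,1$ we also have $\|W\|_{i,m}\lesssim rK^{1+i}$ and $\|V\|_{i,m}\lesssim r^2(\delta K)^{1+i}$, which gives the bound on $z$. Next,
\begin{align*}
\NS(z)={}&-e^{-K^2t}\,\mathcal T\big(\Delta A\cos y-2(\Xi\cdot\nabla)A\sin y\big)+e^{-2K^2t}\Delta V\\
&+\PP\div\big(e^{-4K^2t}V\otimes V-2e^{-3K^2t}W\odot V\big)\\
&+e^{-2K^2t}\big(2K^2V+\PP\div(W\otimes W)\big).
\end{align*}
The first two lines are $O(r^4\delta K^2e^{-K^2t})$ in the norm $\|\cdot\|_{-1,m}$. For the third, write $M=A\otimes A$. Since $W=-KA\sin y+(\mathcal TA)\cos y$,
\[
\big\|W\otimes W-\tfrac12K^2M(1-\cos2y)\big\|_{0,m}\lesssim r^2\delta K^2.
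\]
The term $\frac12K^2\PP\div M$ cancels $2K^2V$. Finally $\hat M(\eta)\Xi=0$, so at $\xi=\eta\pm2\Xi\ne0$ we have
\[
\frac{|\hat M(\eta)\xi|}{|\xi|}\le|\hat M(\eta)|\min\Big(1,\frac{|\eta|}{|\xi|}\Big)\le|\hat M(\eta)|\frac{|\eta|}K.
\]
Hence $\|\PP\div(M\cos2y)\|_{-1,m}\lesssim r^2\delta$. Integrating in time finishes the proof.
\end{proof}

We now iterate this step in the plane. From here on, $\sigma=10^{-3}$.

\begin{proposition}\label{compress}
Let $N,L\ge1$ and $\Lambda\ge10^4$ be integers. Let $\xi_1,\dots,\xi_J\in\Z^2\setminus\{0\}$ lie on the coordinate axes, with $|\xi_j|\le N$, and set
\[
S=\beta\,\nabla^\perp\sum_{j=1}^J\cos(\xi_j\cdot x),\qquad R=J\beta\ge25.
\]
For $1\le l\le L$, let $\Xi_l$ be the vector in $N\Lambda^l\{0,\pm1\}^2$ with argument $l\pi/4$. Let $m$ be a weight that is at most $1.005$ at every $\xi_j$ and $\Xi_l$. Then there is a smooth divergence-free field $z$ on $\T^2\times[0,\infty)$, with Fourier support in the group generated by the $\xi_j$ and $\Xi_l$, such that
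\begin{align}
\|S+z(0)\|_{\X^{-1}}&\le24.24\,R^{2^{-L}}+O(LR/\Lambda),\label{z0}\\
\|z(t)\|_{i,m}&\lesssim R\sum_{l=1}^L|\Xi_l|^{1+i}e^{-|\Xi_l|^2t}\qquad(i=-1,0,1),\label{z1}\\
\int_0^\infty\|\NS(z)\|_{-1,m}\,dt&\lesssim L^2R^2/\Lambda.\label{z2}
\end{align}
\end{proposition}

\begin{proof}
Let $m_l(\xi)=m(\xi)\exp(\sigma|\xi|/(N\Lambda^l))$. These are weights, and they decrease with $l$. Put $r_0=R$ and $r_l=(24.24\,r_{l-1})^{1/2}$. Then $r_l=24.24(R/24.24)^{2^{-l}}$, and $1\le r_l\le5\sqrt R$ for $l\ge1$. Define
\[
\psi_0=\beta\sum_j\cos(2\arg\xi_j)\cos(\xi_j\cdot x),\qquad a_l=\big(\tfrac49r_l^2+8\psi_{l-1}\big)^{1/2},\qquad\psi_l=a_l\cos(\Xi_l\cdot x).
\]
We claim that $\|\psi_l\|_{0,m_l}\le1.01r_l$ for $l\ge0$ and $\|a_l\|_{0,m_{l-1}}\le r_l$ for $l\ge1$. The first bound is clear for $l=0$. If it holds for $l-1$, then $\|8\psi_{l-1}\|_{0,m_{l-1}}\le\frac34\cdot\frac49r_l^2$. The binomial series for $a_l$ therefore converges in this algebra, and
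\[
\|a_l\|_{0,m_{l-1}}\le\tfrac23r_l\sum_{k\ge0}\Big|\binom{1/2}k\Big|\big(\tfrac34\big)^k=\tfrac23r_l\Big(2-\sqrt{1-\tfrac34}\Big)=r_l.
\]
Since $m_l(\Xi_l)\le1.01$, the induction closes.

Thus $a_l$ is real and smooth, and $\|a_l\|_{i,m}\le r_l(\delta|\Xi_l|)^i$ for $i=0,1,2$, with $\delta=2/(\sigma\Lambda)\le1$. Apply Lemma~\ref{layer} with $\Xi=\Xi_l$ and $A=a_l\tau_l$, where $\tau_l=\Xi_l^\perp/|\Xi_l|$. Call the resulting fields $W_l,V_l,z_l$, and set $z=\sum_lz_l$. Then \eqref{z1} is immediate. So is \eqref{z2}, because for $l'<l$ the cross terms satisfy
\[
\int_0^\infty\|z_{l'}\|_{0,m}\|z_l\|_{0,m}\,dt\lesssim R^2|\Xi_{l'}|/|\Xi_l|\lesssim R^2/\Lambda.
\]

For \eqref{z0}, note that $W_l=\nabla^\perp\psi_l$ and $V_l=-2\PP\div(\psi_{l-1}\tau_l\otimes\tau_l)$. Hence
\[
\hat V_l(\xi)=-2\frac{(\tau_l\cdot\xi)(\tau_l\cdot\xi^\perp)}{|\xi|^2}\,i\xi^\perp\hat\psi_{l-1}(\xi)=\sin\big(2\arg\Xi_l-2\arg\xi\big)\,\widehat{\nabla^\perp\psi_{l-1}}(\xi).
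\]
For $l=1$ the multiplier is $\cos(2\arg\xi)$, which is $\pm1$ on the axes, so $V_1=S$. The multiplier taking $W_l$ to $V_{l+1}$ is $1-2\sin^2(\arg\xi-\arg\Xi_l)$. At $\xi=\eta\pm\Xi_l$ this sine has modulus
\[
\frac{|\xi\times\Xi_l|}{|\xi||\Xi_l|}=\frac{|\xi\times\eta|}{|\xi||\Xi_l|}\le\frac{|\eta|}{|\Xi_l|}.
\]
Therefore $\|W_l-V_{l+1}\|_{\X^{-1}}\le2r_l\delta^2$. Since $S+z(0)=W_L+\sum_{l<L}(W_l-V_{l+1})$ and $\|W_L\|_{\X^{-1}}\le r_L$, we obtain \eqref{z0}.
\end{proof}

\subsubsection{The scales and the planar component}

For the rest of \S\ref{sec-main}, $J$ is a sufficiently large integer, to be chosen in terms of $\Theta$. We set
\begin{equation}\label{params}
\lambda=2^{J^2},\quad L=\lceil3\log_2J\rceil,\quad\Lambda=\lambda^{8L},\quad s=\frac LJ,\quad\beta=\frac{\lambda^{1-s}}{J^2},\quad R=J\beta.
\end{equation}
Note that $\lambda^s\ge J^{3J}$ and $R^{2^{-L}}\le2^{1/J}$.

For $0\le j\le J$, let $N_j=\lambda^j$ and $\xi_j=N_jk_j$, where $k_j=e_1$ for even $j$ and $k_j=e_2$ for odd $j$. For $1\le l\le L$, let $N_{J+l}=N_J\Lambda^l$, and let $\xi_{J+l}=N_{J+l}k_{J+l}$ be the vector $\Xi_l$ of Proposition~\ref{compress} with $N=N_J$.

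Let $\ell(\xi)\in[0,\infty]$ be the least number of terms $\pm\xi_j$, $0\le j\le J+L$, with sum $\xi$, repetitions being allowed. Define
\[
\rho(\xi)=\min(\ell(\xi),\Lambda^2),\qquad m(\xi)=\exp\big(\sigma\rho(\xi)+\sigma|\xi|/N_{J+L}\big).
\]
The function $\rho$ is even, subadditive and bounded, and $\rho\ge1$ away from the origin. So $m$ is a weight, and $m(\xi_j)\le1.005$ for all $j$. With $S$ and $z$ given by Proposition~\ref{compress}, the principal part of the planar flow is
\[
\bar v(t)=S_t+z(t),\qquad S_t=e^{t\Delta}S.
\]
Its Fourier support lies in $\lambda\Z^2\setminus\{0\}$.

\subsubsection{The vertical component}

Let $\zeta_j=\xi_0+\dots+\xi_j$ for $0\le j\le J$. Then $\zeta_0=e_1$, $N_j\le|\zeta_j|\le2N_j$ and $\rho(\zeta_j)\le J+1$. We define the complex scalar
\[
\bar\theta=\sum_{j=0}^Jc_j(t)e^{i\zeta_j\cdot x},
\]
where $c_J=e^{-|\zeta_J|^2t}$ and, for $1\le j\le J$,
\begin{equation}\label{ode}
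\dot c_{j-1}+|\zeta_{j-1}|^2c_{j-1}=g_je^{-N_j^2t}c_j,\qquad c_{j-1}(0)=0,\qquad g_j=\tfrac\beta2\,\zeta_{j-1}\times\xi_j.
\end{equation}
By \eqref{transport}, the right-hand side is exactly the interaction of the mode $-\xi_j$ of $S_t$ with the mode $\zeta_j$ of $\bar\theta$.

\begin{lem}\label{coeff}
We have $|c_j(t)|\le\lambda^{-s(J-j)}e^{-|\zeta_j|^2t}$ and $e|c_0(1)|\ge(8J^2)^{-J}\lambda^{-L}-e^{-\lambda^2}$.
\end{lem}

\begin{proof}
Let $b_j=N_j^2+|\zeta_j|^2-|\zeta_{j-1}|^2=2N_j^2+2\xi_j\cdot\zeta_{j-1}$. We have
\[
2N_j^2\le b_j\le3N_j^2,\qquad b_1+\dots+b_j\le4N_j^2,\qquad\frac\beta{2\lambda}N_j^2\le|g_j|\le\frac\beta\lambda N_j^2,
\]
the last because $|\zeta_{j-1}\times\xi_j|=N_j(N_{j-1}+N_{j-3}+\cdots)$. Each $c_j$ has constant sign, so $h_j=e^{|\zeta_j|^2t}|c_j|$ satisfies
\[
h_J=1,\qquad h_{j-1}(t)=|g_j|\int_0^te^{-b_jt'}h_j(t')\,dt'.
\]
Hence $h_j\le(\beta/\lambda)^{J-j}$, which gives the upper bound. Also
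\[
h_0(\infty)=\int_{0<t_J<\dots<t_1}\prod_{j=1}^J|g_j|e^{-b_jt_j}\,dt_j=\prod_{j=1}^J\frac{|g_j|}{b_1+\dots+b_j}\ge\Big(\frac\beta{8\lambda}\Big)^J=(8J^2)^{-J}\lambda^{-L}.
\]
Finally $h_0(\infty)-h_0(1)\le|g_1|b_1^{-1}e^{-b_1}\le e^{-\lambda^2}$.
\end{proof}

\subsection{Construction of the full solution}

Let $v$ be the global smooth solution of the planar Navier--Stokes equations with $v(0)=\bar v(0)$. Let $\theta$ solve
\[
\partial_t\theta-\Delta\theta+v\cdot\nabla\theta=0,\qquad\theta(0)=e^{i\zeta_J\cdot x}.
\]
By uniqueness, $v$ has Fourier support in $\lambda\Z^2\setminus\{0\}$ and $\theta$ in $e_1+\lambda\Z^2$. We compare them with $\bar v$ and $\bar\theta$ using two lemmas. The first is the gain in the nonlinearity. Set
\[
D(\eta,\zeta)=\rho(\zeta)|\eta|^2+\rho(\eta)|\zeta|^2,\qquad\Omega(\xi)=\max\Big(1,\frac{|\xi|}{N_*}\Big)^\gamma,
\]
where $N_*=N_J\Lambda^{1/2}$ and $\gamma=1/(4L)$.

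\begin{lem}\label{null}
If $\eta$, $\zeta$ and $\xi=\eta+\zeta$ are non-zero vectors in $\Z^2$, then
\begin{align}
|\eta\times\zeta|&\le8\lambda^{-1}D(\eta,\zeta),\label{K0}\\
|\xi|^{-s}|\eta\times\zeta|&\le8\lambda^{s-1}D(\eta,\zeta)|\zeta|^{-s},\label{K1}\\
\Omega(\xi)|\Gamma(\eta,\zeta)|&\lesssim\lambda^{-1}D(\eta,\zeta)\Omega(\zeta).\label{K2}
\end{align}
\end{lem}

The proof is in Appendix~\ref{app}. The factor $\Omega$ is needed only for the interactions in the initial layer.

The second lemma absorbs the factors of $\rho$ in $D$. For a family of functions $X_\xi(t)\ge0$ indexed by $\xi\in\Z^2\setminus\{0\}$, let
\[
[X]_\mu=\sup_{t\ge0}\sum_\xi e^{\mu\rho(\xi)}X_\xi+\int_0^\infty\sum_\xi e^{\mu\rho(\xi)}|\xi|^2X_\xi\,dt.
\]
For a velocity field $w$, we write $[w]_\mu$ for this quantity with $X_\xi=|\hat w(\xi)|/|\xi|$.

\begin{lem}\label{CK}
Let $X_\xi,Y_\xi,F_\xi\ge0$ be continuous in $t$ and rapidly decreasing in $\xi$, locally uniformly in $t$. Let $\kappa,\mu>0$. Suppose that each $Y_\xi$ is locally Lipschitz, that $Y_\xi(0)=0$, and that almost everywhere
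\[
\dot Y_\xi+|\xi|^2Y_\xi\le\kappa\sum_{\eta+\zeta=\xi}D(\eta,\zeta)(X_\eta+Y_\eta)Y_\zeta+F_\xi.
\]
Put $\Phi=\int_0^\infty\sum_\xi e^{\mu\rho(\xi)}F_\xi\,dt$. If $\kappa([X]_\mu+\Phi)\le\mu/40$, then $[Y]_{\mu/4}\le3\Phi$.
\end{lem}

\begin{proof}
Let $a(t)$ solve
\[
\dot a=-\kappa\sum_\xi e^{a\rho(\xi)}|\xi|^2(X_\xi+2Y_\xi),\qquad a(0)=\mu/2.
\]
Since $\rho$ is bounded, $a$ is globally defined and all the sums below converge. Write
\[
\mathcal E=\sum_\xi e^{a\rho}Y_\xi,\qquad\mathcal G=\sum_\xi e^{a\rho}|\xi|^2Y_\xi,\qquad\mathcal H=\sum_\xi\rho e^{a\rho}Y_\xi.
\]
As long as $a\ge\mu/4$, subadditivity of $\rho$ gives
\[
\dot{\mathcal E}+\mathcal G\le\Big(\dot a+\kappa\sum_\eta e^{a\rho}|\eta|^2X_\eta+2\kappa\mathcal G\Big)\mathcal H+\kappa\,\mathcal G\sum_\eta\rho e^{a\rho}X_\eta+\sum_\xi e^{\mu\rho}F_\xi.
\]
The first term vanishes by the choice of $a$. The second is at most $\mathcal G/2$, because $\rho e^{\mu\rho/2}\le2\mu^{-1}e^{\mu\rho}$. Hence $\mathcal E(t)+\frac12\int_0^t\mathcal G\le\Phi$, and so
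\[
a(t)\ge\mu/2-\kappa([X]_\mu+4\Phi)\ge2\mu/5.
\]
By continuity, $a\ge\mu/4$ for all time, and the claim follows.
\end{proof}

\begin{proposition}\label{planar}
The error $w=v-\bar v$ satisfies $[w]_{\sigma/4}\lesssim R^2/\lambda$. Moreover $[v]_{\sigma/4}\lesssim LR$.
\end{proposition}

\begin{proof}
We have $w(0)=0$ and
\[
\partial_tw-\Delta w+\PP\div\big((2\bar v+w)\odot w\big)=-\NS(\bar v).
\]
By \eqref{symbol}, \eqref{K2} and $\Omega\ge1$, the differential inequality of Lemma~\ref{CK} holds with $\kappa=O(\lambda^{-1})$ and
\[
X_\xi=\frac{2|\hat{\bar v}(\xi)|}{|\xi|},\qquad Y_\xi=\Omega(\xi)\frac{|\hat w(\xi)|}{|\xi|},\qquad F_\xi=\Omega(\xi)\frac{|\widehat{\NS(\bar v)}(\xi)|}{|\xi|}.
\]
Take $\mu=\sigma$. By \eqref{z1} and the definition of $S$, we have $[X]_\sigma\lesssim LR$. To estimate $\Phi$, write
\[
\NS(\bar v)=\PP\div(S_t\otimes S_t)+2\PP\div(S_t\odot z)+\NS(z).
\]
On the Fourier support of $S$ we have $\rho=\Omega=1$. So by \eqref{K2} the first term contributes
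\[
\lesssim\frac{\beta^2}\lambda\sum_{i,j=1}^J\int_0^\infty(N_i^2+N_j^2)e^{-(N_i^2+N_j^2)t}\,dt=\frac{R^2}\lambda.
\]
For the other two terms, we use
\[
\Omega(\xi)e^{\sigma\rho(\xi)}\le\Lambda^{\gamma L}\big(1+|\xi|/N_{J+L}\big)e^{\sigma\rho(\xi)}\lesssim\Lambda^{1/4}m(\xi).
\]
We have $\|S_t\|_{0,m}\lesssim RN_J$ and, by \eqref{z1},
\begin{equation}\label{zL1}
\int_0^\infty\|z\|_{0,m}\,dt\lesssim\frac R{N_J\Lambda}.
\end{equation}
Together with \eqref{z2}, this bounds their contribution by $O(L^2R^2\Lambda^{-3/4})$.

Thus $\Phi\lesssim R^2/\lambda\le R$, and $\kappa([X]_\sigma+\Phi)\lesssim LR/\lambda\le L/J$. For large $J$, Lemma~\ref{CK} applies and gives both claims.
\end{proof}

\begin{proposition}\label{scalar}
The number $c_*=e\,\hat\theta(e_1,1)$ satisfies $|c_*|\ge\lambda^{-2L}$.
\end{proposition}

\begin{proof}
Let $f=\partial_t\bar\theta-\Delta\bar\theta+v\cdot\nabla\bar\theta$. By \eqref{transport} and \eqref{K1}, the differential inequality of Lemma~\ref{CK} holds with $\kappa=8\lambda^{s-1}$ and
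\[
X_\xi=\frac{|\hat v(\xi)|}{|\xi|},\qquad Y_\xi=|\xi|^{-s}|\hat\theta(\xi)-\hat{\bar\theta}(\xi)|,\qquad F_\xi=|\xi|^{-s}|\hat f(\xi)|.
\]
Take $\mu=\sigma/8$. By Proposition~\ref{planar}, $\kappa[X]_\mu\lesssim\lambda^{s-1}LR=L/J$. We split $f$ into three parts and bound their contributions to $\Phi$. We use $\rho(\zeta_j)\le J+1$ and, from Lemma~\ref{coeff},
\[
N_j^{-s}|c_j(t)|\le\lambda^{-L}e^{-|\zeta_j|^2t}.
\]

\emph{The shears.} By \eqref{ode}, the expression $\partial_t\bar\theta-\Delta\bar\theta+S_t\cdot\nabla\bar\theta$ consists of the interactions between modes $\eta=\pm\xi_i$ and $\zeta_j$ with $\eta\ne-\xi_j$. For these, $|\eta+\zeta_j|\ge N_j/2$. By \eqref{K0}, each of the $O(J^2)$ interactions contributes
\[
\lesssim e^{\mu J}\frac\beta\lambda\,\lambda^{-L}\int_0^\infty J(N_i^2+|\zeta_j|^2)e^{-(N_i^2+|\zeta_j|^2)t}\,dt=J^{-1}e^{\mu J}\lambda^{-s-L}.
\]

\emph{The planar error.} We apply \eqref{K1} with $D(\eta,\zeta_j)\le(J+1)|\eta|^2+\rho(\eta)|\zeta_j|^2$, and use $\rho e^{\mu\rho}\lesssim e^{\sigma\rho/4}$. After integrating in time and summing over $j$, the term $w\cdot\nabla\bar\theta$ contributes
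\[
\lesssim J^2e^{\mu J}\lambda^{s-1}\lambda^{-L}[w]_{\sigma/4}\lesssim J^2e^{\mu J}\lambda^{s-2-L}R^2=e^{\mu J}\lambda^{-s-L}.
\]

\emph{The initial layer.} Using $|\xi|^{-s}\le1$, $|c_j|\le1$ and \eqref{zL1}, the term $z\cdot\nabla\bar\theta$ contributes $\lesssim e^{\mu J}R/\Lambda\le e^{\mu J}\lambda^{-s-L}$.

Altogether, $\Phi\le2^J\lambda^{-s-L}\le(2/J^3)^J\lambda^{-L}$ for large $J$. Lemma~\ref{CK} applies and gives $|\hat\theta(e_1,1)-c_0(1)|\le3\Phi$. By Lemma~\ref{coeff},
\[
|c_*|\ge\Big((8J^2)^{-J}-3e(2/J^3)^J\Big)\lambda^{-L}-e^{-\lambda^2}\ge\lambda^{-2L}
\]
for large $J$.
\end{proof}

\subsection{Final estimates}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ be the least integer with $\lambda^{J-2L-1}\ge\Theta$, where $\lambda$ and $L$ are given by \eqref{params}. Then $J\to\infty$ as $\Theta\to\infty$, and minimality gives
\begin{equation}\label{JTheta}
\log_2\Theta=J^3+O(J^2\log J).
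\end{equation}
The field
\[
u(x,t)=\big(v,\ \Theta\im(\theta/c_*)\big)(x_1,x_2,t)
\]
is a global smooth solution of \eqref{nse} on $\T^3$.

\emph{The data.} The third component of $u^0$ is a single real plane wave. Its frequency is at least $\lambda^J$, and its amplitude is $\Theta/|c_*|\le\lambda^{J-1}$ by Proposition~\ref{scalar}. So by \eqref{z0},
\[
\|u^0\|_{\X^{-1}}\le24.24\cdot2^{1/J}+O(LR/\Lambda)+\lambda^{-1}\le25.
\]
By \eqref{z1}, $\|u^0\|_{\X^0}\lesssim RN_{J+L}\le\lambda^{J+8L^2+1}$. Hence $\log_2\|u^0\|_{\X^0}\le J^3+O(J^2\log^2J)$. With \eqref{JTheta}, this proves \eqref{main-data}.

\emph{The error.} Fix $n$ and $t_0\in(0,1]$. Constants may now depend on both. The enstrophy identity and the Fourier support of $v$ give
\[
\|\nabla v(t)\|_{L^2}\le e^{-\lambda^2t}\|\nabla v(0)\|_{L^2}\le\lambda^{3J}e^{-\lambda^2t}.
\]
For large $J$ this is small once $t\ge t_0/8$. The standard smoothing estimates for small $H^1$ solutions then yield $\|v(t)\|_{C^r}\lesssim_re^{-\lambda^2t/2}$ for every $r$ and all $t\ge t_0/4$. The maximum principle gives $|\theta|\le1$, so parabolic regularity gives $\|\theta(t)\|_{C^{n+1}}\lesssim1$ for $t\ge t_0/2$.

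Now apply Duhamel's formula to $\theta$ from time $t_0/2$. The transport term contributes $O(e^{-\lambda})$ in $C^n$. Every frequency of $\theta$ other than $e_1$ has length at least $\lambda-1$. Hence there is a constant $c'$ such that
\[
\sup_{t\ge t_0}\|\theta(t)-c'e^{-t}e^{ix_1}\|_{C^n}\lesssim e^{-\lambda}.
\]
Taking $t=1$ shows that $|c'-c_*|\lesssim e^{-\lambda}$. Therefore $\sup_{t\ge t_0}\|E(t)\|_{C^n}\lesssim\lambda^Je^{-\lambda}$. Since $\Theta\le\lambda^J$ and $\lambda=2^{J^2}$, this is $O(\Theta^{-k})$ for every $k$.
\end{proof}

\section{Proof of Theorem~\ref{universal} and Corollary~\ref{besov}}\label{sec-cor}

For Theorem~\ref{universal} a qualitative stability statement is enough.

\begin{lem}\label{soft}
Let $U$ be a classical solution on $\T^d\times[0,T]$ with $T<\infty$. Let $z_k$ be smooth divergence-free fields of zero average with
\[
\sup_k\int_0^T\|z_k\|_{\X^0}^2\,dt<\infty,\qquad\int_0^T\big(\|z_k\|_{\X^0}+\|\NS(z_k)\|_{\X^{-1}}\big)\,dt\to0.
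\]
Then for large $k$ the solution $u_k$ with data $U(0)+z_k(0)$ is smooth on $[0,T]$. Moreover $u_k\to U$ in $C([t_0,T];C^n)$ for all $t_0>0$ and $n$.
\end{lem}

\begin{proof}
The residual $f=\NS(U+z_k)=\NS(z_k)+2\PP\div(U\odot z_k)$ tends to zero in $L^1_t\X^{-1}$. The difference $w=u_k-U-z_k$ vanishes at $t=0$ and satisfies
\[
\frac d{dt}\|w\|_{\X^{-1}}+\|w\|_{\X^1}\le2\|U+z_k\|_{\X^0}\|w\|_{\X^0}+\|w\|_{\X^0}^2+\|f\|_{\X^{-1}}.
\]
As long as $\|w\|_{\X^{-1}}\le\frac14$, interpolation gives
\[
\frac d{dt}\|w\|_{\X^{-1}}+\frac12\|w\|_{\X^1}\le4\|U+z_k\|_{\X^0}^2\|w\|_{\X^{-1}}+\|f\|_{\X^{-1}}.
\]
By Gr\"onwall's inequality and continuity, $w\to0$ in $L^\infty_t\X^{-1}\cap L^1_t\X^1\subset L^2_t\X^0$ on the part of $[0,T]$ where $u_k$ exists. Thus $u_k$ is bounded in $L^2_tL^\infty_x$, and it extends to $[0,T]$ by Serrin's criterion.

We also get $u_k-U\to0$ in $L^1_tL^\infty_x$. So $\|(u_k-U)(t_k)\|_{L^\infty}\to0$ for some times $t_k\in(0,t_0/2)$. Continuous dependence and smoothing for bounded mild solutions give the convergence in $C^n$.
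\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
First let $T<\infty$. We replace $U$ finitely many times by a solution that is arbitrarily close to it in $C([t_0,T];C^n)$. By continuous dependence, we may assume that $U(0)$ is a trigonometric polynomial.

\emph{Step 1: writing the data as the divergence of a stress.} Rational matrices are dense in $SO(d)$, by the Cayley transform. So there are orthonormal vectors $\nu,\tau\in\mathbb Q^d$ with $\xi\cdot\nu\ne0$ and $\xi\cdot\tau\ne0$ on the Fourier support of $U(0)$. For such $\xi$, let $\PP_\xi$ be the projection orthogonal to $\xi$, and consider the map
\[
\{b:b\cdot\nu=0\}\to\{b:b\cdot\xi=0\},\qquad b\mapsto\PP_\xi\big((\xi\cdot\tau)b+(\xi\cdot b)\tau\big).
\]
It is injective. Indeed, suppose $(\xi\cdot\tau)b+(\xi\cdot b)\tau=c\xi$. Pairing with $\nu$ gives $c=0$. Pairing with $\xi$ then gives $\xi\cdot b=0$, and hence $b=0$.

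The map is therefore onto. So there is a real trigonometric polynomial $Q$, everywhere orthogonal to $\nu$, with $U(0)=-\frac12\PP\div(\tau\odot Q)$. For $A=\alpha\tau+\alpha^{-1}Q$ we have
\[
V=-\tfrac14\PP\div(A\otimes A)=U(0)-\tfrac14\alpha^{-2}\PP\div(Q\otimes Q).
\]
Fix a sufficiently large $\alpha\ge\max(25,2\|Q\|_{\X^0})$. By continuous dependence, we may assume $U(0)=V$.

\emph{Step 2: reduction to one large shear.} Apply Lemma~\ref{layer} to $A$ with $m\equiv1$ and $\Xi=K\nu$. Let $K\to\infty$ through integers with $K\nu,K\tau\in\Z^d$. Here $r$ is fixed and $\delta=O(1/K)$, so the fields $z$ satisfy the hypotheses of Lemma~\ref{soft}. Since $z(0)=W-V$, we may fix a large $K$ and assume
\[
U(0)=W=-\alpha K\sin(K\nu\cdot x)\,\tau+\alpha^{-1}\mathcal T(Q\cos y).
\]
By \eqref{Tbound}, the second term has $\X^{-1}$ norm at most $\frac12$.

\emph{Step 3: creating the shear.} Apply Proposition~\ref{compress} with $J=N=1$, $\xi_1=e_1$, $\beta=\alpha$ and $m\equiv1$. Fix $L$ with $24.24\,\alpha^{2^{-L}}<24.5$ and let $\Lambda\to\infty$. We transfer a planar field $g$ to $\T^d$ by
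\[
g^\sharp(x,t)=K\,(g_1\nu+g_2\tau)(K\nu\cdot x,K\tau\cdot x,K^2t).
\]
This preserves the $\X^{-1}$ and $L^2_t\X^0$ norms of $g$ and the $L^1_t\X^{-1}$ norm of $\NS(g)$. It does not increase the $L^1_t\X^0$ norm. By \eqref{z1} and \eqref{z2}, Lemma~\ref{soft} applies to the fields $z^\sharp$. Since $S^\sharp$ is the first term of $W$, the new data is
\[
u^0=W+z^\sharp(0)=(S+z(0))^\sharp+\alpha^{-1}\mathcal T(Q\cos y).
\]
By \eqref{z0}, $\|u^0\|_{\X^{-1}}\le25$ for large $\Lambda$. This proves the theorem for $T<\infty$.

Suppose now that $d\le3$ and $U$ is global. By the energy identity, $\|U(T_1)\|_{H^1}$ is as small as we wish for some $T_1>t_0$. Apply the finite case on $[0,T_1+1]$, with $n\ge1$ and a sufficiently small error. Then $u(T_1)$ is also small in $H^1$. By the small data theory, $u$ is global, and both solutions have $C^n$ norm at most $\epsilon/2$ after time $T_1+1$.
\end{proof}

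\begin{proof}[Proof of Corollary~\ref{besov}]
By \eqref{interp}, the data in Theorem~\ref{main} satisfy
\[
\|u^0\|_{B^{-1+3/p}_{p,1}}\lesssim\big(\Theta\mathscr L(\Theta)^C\big)^{3/p}.
\]
This norm is at most $M$ if $\Theta=M^{p/3}\mathscr L(M)^{-C_p}$ with $C_p$ large enough. Both the $L^2$ and the $B^{-1}_{\infty,\infty}$ norm of $u(1)$ are $\gtrsim\Theta$. This gives the lower bound, after enlarging $C_p$.

For the upper bound we may take $q=\infty$ and $M\ge1$. Constants may depend on $p$. Put $K=M^{p/3}$, $T=K^{-2}$ and $\delta=1/(2p)$, and let $\varepsilon>0$ be small depending on $p$. The pieces $f_N=P_Nu^0$ satisfy $\|f_N\|_{L^p}\le MN^{1-3/p}$. For $N>K$, split $f_N=f_N^<+f_N^>$ according to whether or not $|f_N|\le H_N$, where $H_N=\varepsilon N(K/N)^\delta$. Then
\[
\|f_N^>\|_{L^2}^2\le H_N^{2-p}M^pN^{p-3}\le\varepsilon^{2-p}K^2(K/N)^{1/2}.
\]
Let $\tilde P_N$ be a slightly wider projection with $\tilde P_NP_N=P_N$, and put $b=\sum_{N>K}\tilde P_N\PP f_N^<$. This is a smooth divergence-free field, and
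\begin{align*}
\|u^0-b\|_{L^2}&\lesssim\sum_{N\le K}MN^{1-3/p}+\sum_{N>K}\|f_N^>\|_{L^2}\lesssim_\varepsilon K,\\
\|e^{t\Delta}b\|_{L^\infty}&\lesssim\sum_{N>K}H_Ne^{-cN^2t}\lesssim\varepsilon t^{-1/2}(t/T)^{\delta/2}.
\end{align*}
The operator $e^{t\Delta}\PP\div$ has norm $O(t^{-1/2})$ on $L^\infty$. So the Duhamel bilinear form is bounded, independently of $T$, in the norm $\sup_{t\le T}t^{1/2}(t/T)^{-\delta/2}\|h(t)\|_{L^\infty}$. For small $\varepsilon$, Picard iteration gives a smooth solution $h$ of \eqref{nse} on $[0,T]$ with data $b$ and
\[
\|h(t)\|_{L^\infty}\le t^{-1/2}(t/T)^{\delta/2}.
\]
The energy estimate for the difference reads
\[
\frac d{dt}\|u-h\|_{L^2}^2\le\|h\|_{L^\infty}^2\|u-h\|_{L^2}^2,
\]
and $\int_0^T\|h\|_{L^\infty}^2\,dt\le1/\delta$. Since $T\le1$, we conclude that
\[
\|u(1)\|_{L^2}\le\|u(T)\|_{L^2}\lesssim\|u^0-b\|_{L^2}+T^{-1/2}\lesssim M^{p/3}.\qedhere
\]
\end{proof}

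\appendix

\section{Geometry of the frequencies}\label{app}

\begin{proof}[Proof of Lemma~\ref{null}]
Write $D=D(\eta,\zeta)$, $\Gamma=\Gamma(\eta,\zeta)$ and $H=\max(|\eta|,|\zeta|)$, so that $H^2\le D$. We have $|\eta\times\zeta|\le|\xi|\min(|\eta|,|\zeta|)$ and $\big||\zeta|^2-|\eta|^2\big|\le2H|\xi|$. Hence
\begin{equation}\label{A0}
|\Gamma|\le\frac H{|\xi|}|\eta\times\zeta|\le|\eta||\zeta|.
\end{equation}
We first prove that
\begin{align}
|\eta\times\zeta|&\le8D\min\big(\lambda^{-1},\max(\Lambda^{-1},N_J/H)\big),\label{A1}\\
|\Gamma|&\le64\lambda^{-1}D\qquad\text{if }|\xi|\le H/2\text{ and }H\le N_{J+1}/8.\label{A2}
\end{align}
If $\rho(\eta)$ or $\rho(\zeta)$ equals $\Lambda^2$, then $D\ge2\Lambda|\eta||\zeta|$ and both bounds are immediate. So for \eqref{A1} and \eqref{A2} we may assume that $\rho=\ell$ at $\eta$ and $\zeta$.

Set $N_{-1}=0$ and $N_{J+L+1}=\infty$. Say that $a\in\Z^2\setminus\{0\}$ has \emph{level} $j$ if $N_j/4<|a|\le N_{j+1}/4$. We claim that if $\ell(a)<\infty$ and $|a|\le N_{j+1}/4$, then
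\begin{equation}\label{A3}
|a|\le2\ell(a)N_j,\qquad|k_j\times a|\le2\ell(a)N_{j-1}.
\end{equation}
To see this, take a shortest representation of $a$, and let $a'$ be the sum of its terms of index at most $j$. Both bounds hold with $a'$ in place of $a$ on the left, since $|k_i|\le\sqrt2$. If $j=J+L$, then $a=a'$. Otherwise $a-a'\in N_{j+1}\Z^2$, while $|a|$ and $|k_j\times a|$ are at most $N_{j+1}/2$. Thus $a$ and $k_j\times a$ are the smallest representatives of their classes modulo $N_{j+1}$. This gives $|a|\le|a'|$ and $|k_j\times a|\le|k_j\times a'|$, proving \eqref{A3}.

\emph{Proof of \eqref{A1}.} By symmetry assume $|\zeta|=H$, and let $j$ be the level of $\zeta$. If $\eta$ has lower level, then \eqref{A3} gives $|\eta\times\zeta|\le2\rho(\eta)N_{j-1}|\zeta|$. If $\eta$ has level $j$, then
\[
|\eta\times\zeta|\le|\eta||k_j\times\zeta|+|\zeta||k_j\times\eta|\le2N_{j-1}\big(\rho(\zeta)|\eta|+\rho(\eta)|\zeta|\big).
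\]
In both cases $|\eta\times\zeta|\le8(N_{j-1}/N_j)D$. This is at most $8D/\lambda$, and at most $8D/\Lambda$ if $j>J$. If $j\le J$, then \eqref{A3} also gives $|\eta\times\zeta|\le2\rho(\eta)N_JH\le2(N_J/H)D$.

\emph{Proof of \eqref{A2}.} Let $\xi'=\zeta-\eta$, which is non-zero because $|\xi|\le H/2$. Then
\[
\Gamma=\frac{(\xi\times\xi')(\xi\cdot\xi')}{4|\xi|^2}=\frac{|\xi'|^2}8\sin(2\arg\xi'-2\arg\xi).
\]
Each $a\in\{\xi,\xi'\}$ has some level $j\le J$, so $k_j$ is a coordinate vector. By \eqref{A3},
\[
|\sin(2\arg a)|\le\frac{2|k_j\times a|}{|a|}\le\frac{16}\lambda\big(\rho(\eta)+\rho(\zeta)\big).
\]
Hence $|\Gamma|\le16\lambda^{-1}H^2(\rho(\eta)+\rho(\zeta))$. The condition $|\xi|\le H/2$ forces $|\eta|,|\zeta|\ge H/2$, and \eqref{A2} follows.

\emph{Proof of \eqref{K0} and \eqref{K1}.} The first is contained in \eqref{A1}. For the second, since $|\zeta|^2\le D$,
\[
|\eta\times\zeta|\le(|\xi||\zeta|)^s(8D/\lambda)^{1-s}\le8\lambda^{s-1}D\,|\xi|^s|\zeta|^{-s}.
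\]

\emph{Proof of \eqref{K2} when $|\xi|>H/2$.} Here $|\Gamma|\le2|\eta\times\zeta|$ by \eqref{A0}. If $|\xi|\le N_*$, then $\Omega(\xi)=1$ and \eqref{K0} suffices. Otherwise $H>N_*/2$, so \eqref{A1} gives $|\eta\times\zeta|\le16\Lambda^{-1/2}D$. Therefore
\[
\frac{\Omega(\xi)}{\Omega(\zeta)}|\eta\times\zeta|\le\Big(\frac{2H}{|\zeta|}\Big)^\gamma(H|\zeta|)^\gamma\big(16\Lambda^{-1/2}D\big)^{1-\gamma}\lesssim\Lambda^{-1/4}D\le\lambda^{-1}D.
\]

\emph{Proof of \eqref{K2} when $|\xi|\le H/2$.} Here $|\zeta|\ge H/2\ge|\xi|$, so $\Omega(\xi)\le\Omega(\zeta)$. If $H\le N_{J+1}/8$, we use \eqref{A2}. Suppose then that $H>N_{J+1}/8$. If $|\xi|\ge\Lambda^{-1/2}H$, then \eqref{A0} and \eqref{A1} give $|\Gamma|\le64\Lambda^{-1/2}D$. In the remaining case $\max(|\xi|,N_*)\le8\Lambda^{-1/2}H$, so
\[
\frac{\Omega(\xi)}{\Omega(\zeta)}\le(16\Lambda^{-1/2})^\gamma\le16\lambda^{-1}.
\]
Since $|\Gamma|\le D$ by \eqref{A0}, this completes the proof.
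\end{proof}

\end{document}
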